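\documentclass[a4paper,12pt]{article}

\usepackage{times}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\nats}{{\mathbb N}}
\newcommand{\ints}{{\mathbb Z}}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Abelian Powers in Sturmian Words from Balance Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Richomme, Saari and Zamboni: given a Sturmian word and a positive integer $k$, two Abelian periods suffice to start an Abelian $k$-power at every position. Earlier proofs represent the word as the coding of an irrational rotation and then approximate the angle from both sides. We work directly from the definition of a Sturmian word as an aperiodic balanced binary word. The pigeonhole principle supplies the two periods, and one comparison of letter counts shows that they serve all positions.
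\end{abstract}

\section{Introduction}

This paper concerns the Abelian powers that occur in Sturmian words. Their study goes back to G.~Richomme, K.~Saari and L.Q.~Zamboni \cite{RSZ}, whose concluding theorem we reprove from first principles.

Let $\omega=\omega_0\omega_1\omega_2\cdots$ be an infinite word on a finite alphabet $A$. We write $\omega[i,j)=\omega_i\cdots\omega_{j-1}$ for the \emph{factor} of length $j-i$ at position $i$. A finite word $u$ has length $|u|$, contains $|u|_a$ copies of the letter $a$, and has \emph{Parikh vector} $\Psi(u)=(|u|_a)_{a\in A}$. An \emph{Abelian $k$-power} of \emph{Abelian period} $\ell\geq 1$ is a product of $k$ words of length $\ell$ with a common Parikh vector. The \emph{Abelian complexity} of $\omega$ assigns to $n$ the number of Parikh vectors of its factors of length $n$.

We call $\omega$ \emph{aperiodic} if none of its suffixes is periodic, and \emph{balanced} if $|u|_a$ and $|v|_a$ differ by at most $1$ whenever $a$ is a letter and $u,v$ are factors of equal length. As in \cite{RSZ}, a \emph{Sturmian word} is an aperiodic balanced word on $\{0,1\}$.

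There are two results on Abelian powers in \cite{RSZ}. The first, obtained from van der Waerden's theorem, finds such powers somewhere in the word.

\begin{thm}[G. Richomme, K. Saari, L.Q. Zamboni, {\cite[Theorem 5.1]{RSZ}}]\label{T:bounded}
Abelian $k$-powers occur, for all $k\geq 1$, in any infinite word whose Abelian complexity is bounded.
\end{thm}

The second finds them at every position of a Sturmian word and controls their periods. It is the theorem whose proof we simplify.

\begin{thm}[G. Richomme, K. Saari, L.Q. Zamboni, {\cite[Theorem 6.1]{RSZ}}]\label{T:main}
Let $\omega$ be a Sturmian word and let $k\geq 1$. There are positive integers $\ell_1,\ell_2$ such that an Abelian $k$-power of Abelian period $\ell_1$ or $\ell_2$ starts at every position of $\omega$.
\end{thm}

In particular $\omega$ has an Abelian $k$-power as a prefix, and so does each of its factors of length at least $k\max\{\ell_1,\ell_2\}$.

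The proof in \cite{RSZ} replaces $\omega$ by a characteristic word of irrational slope $\alpha$, distinguishes cases according to the fractional part of $i\alpha$, and takes the periods from the continued fraction of $\alpha$. The simplest earlier route we know is that of G.~Fici et al.\ \cite{Fici}, who determine which points of the circle start an Abelian power of given period and exponent. Theorem~\ref{T:main} follows from their criterion on choosing $\ell_1\alpha$ just above an integer and $\ell_2\alpha$ just below one. Both arguments rest on the theorem of M.~Morse and G.A.~Hedlund \cite{MH40} that every aperiodic balanced binary word codes an irrational rotation, and both then need approximations of the angle from either side.

The proof below removes both ingredients. It involves no slope, no real numbers and no recurrence property of $\omega$, and it assumes no result from the literature. We find adjacent factors $u$ and $v$ whose Parikh vectors are divisible by $k$, with $u$ containing as few $1$'s as its length allows and $v$ as many. The periods are then $|uv|/k$ and one of $|u|/k$, $|v|/k$. (The rotation picture gives finer information than Theorem~\ref{T:main}, such as the exact exponents in \cite{Fici}, which we do not recover.)

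Three ideas are borrowed. Lemma~\ref{L:div} is an observation of G.~Fici and F.~Mignosi \cite{FM}, made in order to count Abelian squares (see also \cite{FMS}). Coloring positions by residues of letter counts is the device behind the proofs of Theorem~\ref{T:bounded} in \cite{RSZ,ABJS}. The way we use aperiodicity is the classical finite-state argument of \cite{MH38}. What we believe to be new is the choice of $u$ and $v$, together with the comparison showing that these two factors take care of every position.

Sections~\ref{S:gen} and~\ref{S:sturm} contain the whole proof. Section~\ref{S:bounded} is an independent comment on Theorem~\ref{T:bounded}, for which we claim no simplification.

\section{Generalities}\label{S:gen}

Let $\omega$ be a balanced word on $\{0,1\}$. The \emph{weight} of a factor $u$ is $|u|_1$; length and weight together determine the Parikh vector. Following common usage, we call $u$ \emph{light} if no factor of the same length has smaller weight, and \emph{heavy} if none has greater weight. Since the weights of the factors of a given length take at most two consecutive values, every factor is light or heavy.

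In a balanced word, Abelian powers are detected by a congruence:

\begin{lemma}[G. Fici, F. Mignosi, \cite{FM}]\label{L:div}
Let $u$ be a non-empty factor of a balanced binary word. If $\Psi(u)\equiv(0,0)\pmod k$, then $u$ is an Abelian $k$-power.
\end{lemma}

\begin{proof}
Cut $u$ into $k$ blocks of length $|u|/k$. Their weights take at most two consecutive values, and their mean $|u|_1/k$ is an integer. Hence they are all equal.
\end{proof}

\section{Abelian Repetitions in Sturmian Words}\label{S:sturm}

In this section we prove Theorem~\ref{T:main}. Aperiodicity enters only through the following lemma.

\begin{lemma}\label{L:three}
Let $\omega$ be an aperiodic word on $\{0,1\}$ and let $k\geq 1$. Give position $n$ the color $c(n)=\Psi(\omega[0,n))\bmod k$. Then there are positions $p<q<r$ of the same color with $\omega_p=0$, $\omega_q=1$ and $\omega_r=0$.
\end{lemma}

\begin{proof}
It is enough to find a color that occurs infinitely often with each of the two letters. Suppose there is none. As there are finitely many colors, from some position on $c(n)$ determines $\omega_n$, and hence also $c(n+1)\equiv c(n)+\Psi(\omega_n)$. Choose $m<n$ of the same color beyond that position. By induction $c(m+j)=c(n+j)$ and $\omega_{m+j}=\omega_{n+j}$ for all $j\geq0$, contrary to aperiodicity.
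\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $p<q<r$ from Lemma~\ref{L:three} and put $u=\omega[p,q)$ and $v=\omega[q,r)$. The Parikh vectors of $u$, $v$ and $uv$ are divisible by $k$. Sliding the window $[p,q)$ one step to the right drops a $0$ and picks up a $1$. So $u$ is not heavy, and is therefore light. Sliding $[q,r)$ drops a $1$ and picks up a $0$, so $v$ is heavy.

Let $(s,t)=(u,v)$ if $uv$ is heavy, and $(s,t)=(v,u)$ otherwise. In either case one of $s$ and $uv$ is light and the other is heavy. Set
\[
\ell_1=|s|/k,\qquad \ell_2=|uv|/k.
\]
Now fix any position of $\omega$, and let $xy$ be the factor starting there with $|x|=|s|$ and $|y|=|t|$. By the choice of $s$, one of the integers
\[
d_1=|x|_1-|s|_1,\qquad d_2=|xy|_1-|uv|_1
\]
is $\geq 0$ and the other is $\leq 0$. Their difference $d_2-d_1=|y|_1-|t|_1$ has absolute value at most $1$, since $\omega$ is balanced. Hence $d_1=0$ or $d_2=0$, that is, $\Psi(x)=\Psi(s)$ or $\Psi(xy)=\Psi(uv)$. By Lemma~\ref{L:div}, either $x$ is an Abelian $k$-power of Abelian period $\ell_1$, or $xy$ is one of Abelian period $\ell_2$.
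\end{proof}

\begin{remark}
For the Fibonacci word $0100101001001010010100\cdots$ and $k=3$, we may take $(p,q,r)=(0,9,15)$, so that $u=010010100$ and $v=100101$. The factor $uv$ has weight $6$, and it is heavy because $\omega[7,22)$ has weight $5$. Thus every position starts an Abelian cube of Abelian period $3$ or $5$.
\end{remark}

\begin{remark}
Aperiodicity cannot be omitted, since the balanced word $1000\cdots$ has no Abelian square as a prefix. It is also noted in \cite{RSZ} that a single period cannot replace the two in Theorem~\ref{T:main} when $k\geq2$.
\end{remark}

\section{Bounded Abelian Complexity}\label{S:bounded}

One may wonder whether Theorem~\ref{T:bounded} has an equally elementary proof. We show that it and van der Waerden's theorem follow quickly from each other, so that such a proof would amount to a new proof of the latter. Recall its statement \cite{vdW}: every finite coloring of $\nats$ admits arbitrarily long monochromatic arithmetic progressions. The first direction is given in the form due to H.~Ardal, T.~Brown, V.~Jungi\'c and J.~Sahasrabudhe \cite{ABJS}.

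\begin{proof}[Proof of Theorem~\ref{T:bounded}]
Let $M$ bound the Abelian complexity of $\omega$. Sliding a window by one step changes each letter count by at most $1$. So the counts of a given letter in the factors of a given length form an interval of at most $M$ integers. Color $n$ by $\Psi(\omega[0,n))\bmod M$ and take a monochromatic progression of $k+1$ terms. It cuts out $k$ consecutive factors of equal length whose Parikh vectors are congruent modulo $M$, and therefore equal.
\end{proof}

\begin{theorem}
For every finite coloring $\chi$ of $\nats$ there are an integer $m$ and a word $\omega$ of bounded Abelian complexity with the following property: if $k\geq 2$ and $\omega$ contains an Abelian $2mk$-power, then $\chi$ has a monochromatic arithmetic progression of $k+1$ terms.
\end{theorem}

\begin{proof}
We may assume that $\chi$ takes its values in $\ints/m\ints$ with $m\geq3$. Let $z=B_0B_1B_2\cdots$, where the block $B_n$ lists $\chi(n),\chi(n)+1,\ldots,\chi(n)+m-1$. For $0\leq t<m$ we have
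\begin{equation}\label{E:prefix}
\Psi(z[0,nm+t))=(n,\ldots,n)+e(n,t),
\end{equation}
where $e(n,t)$ is the indicator vector of the cyclic interval $\{\chi(n),\ldots,\chi(n)+t-1\}$. Let $z'$ be a copy of $z$ on a disjoint alphabet, and put $\omega=z'_1z_0z'_2z_1z'_3z_2\cdots$. Each letter count in a factor of $\omega$ of length $L$ is within a constant of $L/(2m)$, so $\omega$ has bounded Abelian complexity.

An Abelian $2mk$-power of period $d$ in $\omega$ is also an Abelian $k$-power of period $2md$. Its unprimed and primed letters give two Abelian $k$-powers of period $md$ in $z$, whose starting positions differ by $1$ or $2$. As $m\geq3$, one of them starts at a position $nm+t$ with $0<t<m$. By \eqref{E:prefix}, the vectors $e(n+jd,t)$ for $0\leq j\leq k$ form an arithmetic progression. It has at least three terms and its entries lie in $\{0,1\}$, so it is constant. A non-empty proper cyclic interval determines its first element, whence $\chi(n)=\chi(n+d)=\cdots=\chi(n+kd)$.
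\end{proof}

\begin{thebibliography}{9}

\bibitem{ABJS}
H.~Ardal, T.~Brown, V.~Jungi\'c, and J.~Sahasrabudhe.
On abelian and additive complexity in infinite words.
\emph{Integers}, 12:\#A21, 2012. arXiv:1107.4654.

\bibitem{Fici}
G.~Fici, A.~Langiu, T.~Lecroq, A.~Lefebvre, F.~Mignosi, J.~Peltom\"aki, and \'E.~Prieur-Gaston.
Abelian powers and repetitions in Sturmian words.
\emph{Theoret. Comput. Sci.}, 635:16--34, 2016. arXiv:1506.02797.

\bibitem{FM}
G.~Fici and F.~Mignosi.
Words with the maximum number of abelian squares.
In \emph{Combinatorics on Words (WORDS 2015)}. Springer, 2015. arXiv:1506.03562.

\bibitem{FMS}
G.~Fici, F.~Mignosi, and J.~Shallit.
Abelian-square-rich words.
\emph{Theoret. Comput. Sci.}, 684:29--42, 2017. arXiv:1701.00948.

\bibitem{MH38}
M.~Morse and G.A.~Hedlund.
Symbolic dynamics.
\emph{Amer. J. Math.}, 60:815--866, 1938.

\bibitem{MH40}
M.~Morse and G.A.~Hedlund.
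Symbolic dynamics II. Sturmian trajectories.
\emph{Amer. J. Math.}, 62:1--42, 1940.

\bibitem{RSZ}
G.~Richomme, K.~Saari, and L.Q.~Zamboni.
Abelian complexity of minimal subshifts.
\emph{J. Lond. Math. Soc.}, 83:79--95, 2011. Theorem numbers refer to arXiv:0911.2914.

\bibitem{vdW}
B.L.~van der Waerden.
Beweis einer Baudetschen Vermutung.
\emph{Nieuw Arch. Wisk.}, 15:212--216, 1927.

\end{thebibliography}

\end{document}
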